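# The computational strength of bar recursion over the continuous functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longley proved that Spector's bar recursion is not computable by iteration, that is, in Gödel's System T with minimization. We show that bar recursion accounts for the whole gap between iteration and recursion: over the Kleene–Kreisel continuous functionals, iteration and Spector's bar recursion generate exactly the S1–S9 computable functionals. We then ask whether modified bar recursion generates the larger class of all effective continuous functionals. At type level 3 it does: modified bar recursion over sequences of type 3 objects suffices, while type 2 does not. At level 4 it does not, even if all modified bar recursors and all of S1–S9 are available.

## 1. Introduction

Three classical notions of computability on the total continuous functionals form a chain:

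$$\text{iterative}\ \subsetneq\ \text{Kleene computable (S1–S9)}\ \subsetneq\ \text{effective (recursively countable)}.$$

The following results are known about the two gaps; see [12, 14] for the history.

**The first gap.** Kreisel asked whether Kleene's schemes are stronger than $\mu$-recursion on the continuous functionals, and Bergstra [5] proved that they are. Longley [13] showed that the gap persists when all of System T is added. His example is Spector's bar recursor [21] of lowest type, which is Kleene computable but not computable in T + min.

**The second gap.** Tait showed that the fan functional is effective but not Kleene computable. Gandy and Hyland [7] gave an effective functional $\Gamma$ of type 3 that is not Kleene computable from the fan functional. Normann [16] constructed, for each $k\ge3$, an effective functional of type $k+1$ that is not Kleene computable from any functional of lower type. A family generating all effective functionals must therefore have unbounded type level.

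Modified bar recursion [1, 3] is the natural candidate for such a family. Berger and Oliva [4] showed that it defines Spector's bar recursion, computes the fan functional, and is equivalent to $\Gamma$ at lowest type. It is equivalent over T to the implicitly controlled product of selection functions [6] and to open recursion [18].

Normann [17] proved that every effective functional has a PCF-definable representative. That theorem applies functionals to partial arguments, which Kleene's total setting forbids, so it does not decide whether modified bar recursion is a generating family.

We determine what closes the first gap, and exactly how far modified bar recursion closes the second. Write $\mathrm{It}(\mathcal B)$ for the functionals obtained from a set $\mathcal B$ by System T and total minimization. Write $\mathrm{Kl}(\mathcal B)$ for those Kleene computable from finitely many members of $\mathcal B$. Let $\mathrm{BR}_k$ and $\mathrm{MBR}_k$ be Spector's and the modified bar recursor over sequences of objects of type $k$, with numerical results.

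**Theorem A.** For every set $\mathcal B$ of continuous functionals,
$$\mathrm{Kl}(\mathcal B)=\mathrm{It}(\mathcal B\cup\{\mathrm{BR}_k:k\in\mathbb N\}).$$
A functional of level at most $k+3$ is Kleene computable if and only if it lies in $\mathrm{It}(\mathrm{BR}_k)$.

The proof gives a normal form with a single bar recursion, which also covers partial computations (Theorem 3.3). In particular, Longley's counterexample $\mathrm{BR}_0$ is complete: every Kleene computable functional of level 3 is obtained from it by iteration.

**Theorem B.** A functional of level at most 3 is effective if and only if it lies in $\mathrm{It}(\mathrm{MBR}_3)$.

Both occurrences of 3 in Theorem B are optimal.

**Theorem C.**

1. For every effective $\Phi$ of level at most 3, some effective functional of level 3 is not in $\mathrm{Kl}(\Phi,\mathrm{MBR}_2)$.
2. Some effective functional of level 4 is not in $\mathrm{Kl}(\{\mathrm{MBR}_k:k\in\mathbb N\})$.

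It follows that $\Gamma$ does not generate the effective functionals of level 3, and that $\mathrm{MBR}_3$ is not Kleene computable from $\mathrm{MBR}_2$. By [6, 18], part 2 also applies to products of selection functions and to open recursion. To my knowledge, all three theorems are new.

Several ingredients are classical. Approximations to Kleene computations and their moduli appear in [15]. We use Grilliot's trick [8] twice. Lemma 4.1 is the argument by which Berger and Oliva realize dependent choice [3]. The treatment of competing neighbourhoods in Section 4.2 is inspired by [17]. Theorem C follows Tait's strategy of running a program on an input that only appears to be total. We combine this with infinite terms [22] and models of set theory.

## 2. Preliminaries

Types are built from $0$ by $\to$. The level of $0$ is $0$, and the level of $\sigma\to\tau$ is $\max(\mathrm{lev}\,\sigma+1,\mathrm{lev}\,\tau)$. The pure type $k+1$ is $k\to0$. Tuples are curried or coded as usual.

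A finite sequence $u$ of objects of type $\sigma$ is passed as a function of type $0\to\sigma$ together with a length $|u|$. We use the following T-definable operations:

- $u*a$ appends $a$ to $u$;
- $\hat u$ extends $u$ by zeros;
- $u@\alpha$ overwrites the first $|u|$ values of $\alpha$ by $u$;
- $\alpha|n$ is the initial segment of $\alpha$ of length $n$.

A *string* is a finite sequence of numbers. Strings are coded so that length is at most code.

Let $D(\sigma)$ be the Scott domain of partial continuous functionals of type $\sigma$, with $D(0)=\mathbb N_\bot$. The *total* elements of $D(0)$ are the numbers. An element of $D(\sigma\to\tau)$ is total if it maps total elements to total elements. The Kleene–Kreisel functionals $\mathrm{Ct}(\sigma)$ [10, 11] are the total elements modulo extensional equality. A functional is *effective* if it has a computable representative, meaning one whose compact approximations are computably enumerable.

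We use four standard facts [2, 14].

**(F1)** If $a\sqsubseteq b$ and $a$ is total, then $b$ is total and represents the same functional.

**(F2)** Above each compact $c\in D(k)$ there is a total $\xi_c$, computable uniformly in $c$. We identify compact elements with their codes.

**(F3)** In $\mathrm{Ct}$, every finite product of types of level at most $k$ is a T-definable retract of the pure type $k$.

**(F4)** Every sequence of elements of $\mathrm{Ct}(\sigma)$ belongs to $\mathrm{Ct}(0\to\sigma)$. For each $Y\in\mathrm{Ct}((0\to\sigma)\to0)$ and each $\alpha$, there is $n$ such that $Y(\beta)=Y(\alpha)$ whenever $\beta|n=\alpha|n$.

The bar recursors are specified by

$$\mathrm{BR}_\sigma(Y,L,G,u)=\begin{cases}L(u)&\text{if }Y(\hat u)<|u|,\\ G(u,\lambda a.\,\mathrm{BR}_\sigma(Y,L,G,u*a))&\text{otherwise,}\end{cases}$$

$$\mathrm{MBR}_\sigma(Y,H,u)=Y\big(u\,@\,H(u,\lambda a.\,\mathrm{MBR}_\sigma(Y,H,u*a))\big).$$

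Here $Y,L,G$ return numbers and $H$ returns an infinite sequence. These equations have unique solutions in $\mathrm{Ct}$. Their least solutions in $D$ are computable and total [3, 4, 14, 20]; we call them the *canonical representatives*.

Suppose $e:\sigma\to\tau$ and $d:\tau\to\sigma$ satisfy $d\circ e=\mathrm{id}$. Put $Y'(\alpha)=Y(d\circ\alpha)$ and $H'(v,q)=e\circ H(d\circ v,q\circ e)$. Then $\mathrm{MBR}_\tau(Y',H',e\circ u)$ satisfies the equation for $\mathrm{MBR}_\sigma(Y,H,u)$. So by (F3), $\mathrm{MBR}_k$ defines $\mathrm{MBR}_\sigma$ over T whenever $\sigma$ has level at most $k$.

Formally, $\mathrm{It}(\mathcal B)$ is the least class that contains $\mathcal B$ and the constants of T, including the combinators, and is closed under application and *total minimization*. The latter passes from $f$ to $\lambda\vec x.\,\mu n\,[f(\vec x,n)=0]$, provided such an $n$ exists for all $\vec x$ in $\mathrm{Ct}$.

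Kleene computability [9] is interpreted over $\mathrm{Ct}$ and extended to non-pure types by (F3). It is standard that $\mathrm{Kl}(\mathcal B)$ contains the constants of T and every $\mathrm{BR}_k$, and is closed under application and total minimization [4; 14, Chapters 5 and 8]. The effective functionals have the same closure properties and include every $\mathrm{MBR}_k$. This gives the easy inclusions in Theorems A and B.

## 3. Recursion is iteration plus Spector's bar recursion

One cannot simply recurse over the tree of a Kleene computation, because its later branches depend on the results of earlier ones. Instead, we let a path carry refutable claims about those results. The bar recursion computes enough information to make true claims.

### 3.1 Approximating computations

Fix $k$. A *configuration* is a Kleene index together with a finite list of arguments of pure types at most $k+2$. By (F3), configurations can be coded in a single type $\kappa$ so that every element of $\mathrm{Ct}(\kappa)$ codes one. Let $\mathrm{val}(C)$ be the result of the computation $C$, if it converges.

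There are T-definable operations $\mathrm{kind}$, $\mathrm{out}$, $\mathrm{first}$, $\mathrm{next}$, $\mathrm{arg}$ and $\mathrm{app}$ such that $\mathrm{val}$ is inductively defined by

$$\mathrm{val}(C)\simeq\begin{cases}\mathrm{out}(C)&\text{if }\mathrm{kind}(C)=0,\\ \mathrm{val}(\mathrm{next}(C,\mathrm{val}(\mathrm{first}\,C)))&\text{if }\mathrm{kind}(C)=1,\\ \mathrm{app}(C,\lambda\xi^k.\,\mathrm{val}(\mathrm{arg}(C,\xi)))&\text{if }\mathrm{kind}(C)=2.\end{cases}\tag{1}$$

In each case all the displayed subcomputations must converge. The correspondence with Kleene's schemes is as follows.

- Kind 0 covers S1, S2, S3 and S7.
- Kind 1 covers S4 and the successor case of S5. It also covers S6, S9 and the zero case of S5, with $\mathrm{first}\,C$ a fixed configuration of kind 0. An ill-formed configuration has kind 1 and $\mathrm{first}\,C=C$.
- Kind 2 covers S8, whose bound variable has some type $j\le k$. Take $e:j\to k$ and $d:k\to j$ with $d\circ e=\mathrm{id}$. Then $\mathrm{arg}(C,\xi)$ is the subcomputation at $d(\xi)$, and $\mathrm{app}(C,g)$ applies the relevant argument to $g\circ e$.

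Write the right side of (1) as $\Theta(\mathrm{val})(C)$. Put $v_0=\lambda C.0$ and $v_{n+1}=\Theta(v_n)$. The map $(n,C)\mapsto v_n(C)$ is T-definable.

**Lemma 3.1.** If $C$ converges, then $v_n(C)=\mathrm{val}(C)$ for all large $n$. If $C$ has kind 2 and every $\mathrm{arg}(C,\xi)$ converges, then $\lambda\xi.\,\mathrm{val}(\mathrm{arg}(C,\xi))$ belongs to $\mathrm{Ct}$, so $C$ converges.

*Proof.* Interpret $\Theta$ in $D$ and put $v=\bigsqcup_n\Theta^n(\bot)$. By induction on convergent computations, $v(C')=\mathrm{val}(C)$ for every representative $C'$ of $C$. In the kind 2 step, the induction hypothesis says that $\lambda\xi.\,v(\mathrm{arg}(C',\xi))$ is total and represents $\lambda\xi.\,\mathrm{val}(\mathrm{arg}(C,\xi))$. This also proves the second assertion.

Thus $\Theta^n(\bot)(C')=\mathrm{val}(C)$ for all large $n$. Finally, $\Theta^n(\bot)\sqsubseteq\Theta^n(\lambda C.0)$, and the latter represents $v_n$. ∎

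Call $m$ a *modulus* for $C$ if $v_n(C)=v_m(C)$ for all $n\ge m$. A convergent $C$ has a modulus, and $v_m(C)=\mathrm{val}(C)$ for every modulus $m$.

**Lemma 3.2.** There is a functional $\mathrm{Mod}\in\mathrm{It}(\emptyset)$ with the following property. If $C$ has kind 2 and $q(\xi)$ is a modulus for $\mathrm{arg}(C,\xi)$ for every $\xi$, then $\mathrm{Mod}(C,q)$ is a modulus for $C$.

*Proof.* Let $C$ and $q\in\mathrm{Ct}(k+1)$ be arbitrary. For $h\in\mathrm{Ct}(1)$, let $l(h,\xi)$ be the least $i<q(\xi)$ with $h(i)\ne0$, or $q(\xi)$ if there is none. Put
$$J(h)=\mathrm{app}\big(C,\lambda\xi.\,v_{l(h,\xi)}(\mathrm{arg}(C,\xi))\big).$$
If the first nonzero value of $h$ is at $n$, then $J(h)$ equals
$$c_n=\mathrm{app}\big(C,\lambda\xi.\,v_{\min(n,q(\xi))}(\mathrm{arg}(C,\xi))\big).$$
Put $c_\infty=J(\lambda i.0)$. Since $J$ is continuous, $c_n=c_\infty$ for all large $n$.

Let $h_p(i)=1$ if $i\ge p$ and $c_i\ne c_\infty$, and $h_p(i)=0$ otherwise. Then $J(h_p)=c_\infty$ exactly when $c_i=c_\infty$ for all $i\ge p$. Hence
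$$\mathrm{Mod}(C,q)=1+\mu p\,[J(h_p)=c_\infty]$$
is a total minimization. Under the hypothesis of the lemma, $v_{n+1}(C)=c_n$ for all $n$, so $\mathrm{Mod}(C,q)$ is a modulus for $C$. ∎

### 3.2 The normal form

Choose T-definable maps $n\mapsto\bar n$ from type $0$ to type $k$, and $a\mapsto\#a$ back, with $\#\bar n=n$. A configuration $C$ and a finite sequence $u$ of type $k$ objects determine a configuration $C_u$ and a list of *claims*. Put $C_{\langle\rangle}=C$. If $C_u=E$, define $C_{u*a}$ by this table.

| Case | $C_{u*a}$ | New claim |
|---|---|---|
| $E$ has kind 0 | $E$ | none |
| $E$ has kind 1, $\#a=0$ | $\mathrm{first}\,E$ | none |
| $E$ has kind 1, $\#a=m+1$ | $\mathrm{next}(E,v_m(\mathrm{first}\,E))$ | $m$ is a modulus for $\mathrm{first}\,E$ |
| $E$ has kind 2 | $\mathrm{arg}(E,a)$ | none |

Call $u$ *live* if $C_u$ does not have kind 0 and every claim "$m$ is a modulus for $E'$" made along $u$ satisfies $v_n(E')=v_m(E')$ for $m\le n\le|u|$. Liveness is decidable in T. Put
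$$Y_C(\alpha)\simeq\mu l\,[\alpha|l\text{ is not live}],$$
$$G_C(u,q)=\begin{cases}1&\text{if }C_u\text{ has kind }0,\\ 1+\max\big(m,\ q(\overline{m+1})\big),\text{ where }m=q(\bar0),&\text{if }C_u\text{ has kind }1,\\ \mathrm{Mod}(C_u,q)&\text{if }C_u\text{ has kind }2.\end{cases}$$
The map $C\mapsto G_C$ belongs to $\mathrm{It}(\emptyset)$.

**Theorem 3.3 (normal form).** The computation $C$ converges if and only if $Y_C$ is total. In that case
$$\mathrm{val}(C)=v_m(C),\qquad\text{where } m=\mathrm{BR}_k(Y_C,\lambda u.0,G_C,\langle\rangle).$$

*Proof.* Call $u$ *honest* if all claims made along $u$ are true and no proper prefix $u'$ has $C_{u'}$ of kind 0. Every proper prefix of an honest sequence is live. Conversely, if all prefixes of an infinite sequence are live, then each claim passes every test, so all prefixes are honest. Therefore $Y_C$ is total exactly when no infinite sequence has all its prefixes honest.

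Suppose $u$ is honest and $C_u$ diverges. Then some honest $u*a$ has $C_{u*a}$ divergent. For kind 2 this follows from Lemma 3.1. For kind 1, take $a=\bar0$ if $\mathrm{first}\,C_u$ diverges; otherwise take $a=\overline{m+1}$, where $m$ is a modulus for $\mathrm{first}\,C_u$. So if $C$ diverges, $Y_C$ is not total.

Now suppose $C$ converges. If $C_u$ converges and $u*a$ is honest, then $C_{u*a}$ is an immediate subcomputation of $C_u$, because a true modulus yields the true value. Thus there is no infinite honest path, and $Y_C$ is total.

Put $\beta(u)=\mathrm{BR}_k(Y_C,\lambda u.0,G_C,u)$. For honest $u$ we have $Y_C(\hat u)\ge|u|$, so
$$\beta(u)=G_C(u,\lambda a.\,\beta(u*a)).$$
We show by induction on the computation $E=C_u$ that $\beta(u)$ is a modulus for $E$ whenever $u$ is honest.

- For kind 0, the number 1 is a modulus.
- For kind 1, the sequence $u*\bar0$ is honest, so $m=\beta(u*\bar0)$ is a modulus for $\mathrm{first}\,E$. Therefore $u*\overline{m+1}$ is honest, and $m'=\beta(u*\overline{m+1})$ is a modulus for $\mathrm{next}(E,v_m(\mathrm{first}\,E))$. It follows that $v_{n+1}(E)$ is constant for $n\ge\max(m,m')$.
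- For kind 2, every $u*a$ is honest, and Lemma 3.2 applies.

Taking $u=\langle\rangle$ finishes the proof. ∎

*Proof of Theorem A.* By (F3), we may assume that all functionals have pure type. Suppose $\Psi(x)=\{e\}(x,\vec\Phi)$ for all $x$, with $\vec\Phi$ from $\mathcal B$. Choose $k$ so that $x$ and $\vec\Phi$ have types at most $k+2$, and let $C(x)$ be the corresponding configuration. By Theorem 3.3, $(x,\alpha)\mapsto Y_{C(x)}(\alpha)$ is a total minimization, and the normal form puts $\Psi$ in $\mathrm{It}(\vec\Phi,\mathrm{BR}_k)$. If $\vec\Phi$ is empty and $\Psi$ has type $k+3$, this uses only $\mathrm{BR}_k$. ∎

## 4. Modified bar recursion is complete at level 3

### 4.1 A search principle

**Lemma 4.1.** Let $\Lambda\subseteq\mathbb N$, and let $\mathcal A$ be a set of finite sequences over $\mathrm{Ct}(\sigma)$ containing $\langle\rangle$. Suppose that:

(a) $Y(\alpha)\in\Lambda$ whenever all prefixes of $\alpha$ lie in $\mathcal A$;

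(b) if $u\in\mathcal A$ and $q(a)\in\Lambda$ for every $a$ with $u*a\in\mathcal A$, then $Y(u@H(u,q))\in\Lambda$.

Then $\mathrm{MBR}_\sigma(Y,H,\langle\rangle)\in\Lambda$.

*Proof.* Write $\beta(u)=\mathrm{MBR}_\sigma(Y,H,u)$. By (b), if $u\in\mathcal A$ and $\beta(u)\notin\Lambda$, then some $u*a\in\mathcal A$ has $\beta(u*a)\notin\Lambda$. So if the conclusion fails, there is $\alpha$ with $\alpha|n\in\mathcal A$ and $\beta(\alpha|n)\notin\Lambda$ for all $n$. By (F4), $\beta(\alpha|n)=Y(\alpha)$ for large $n$. This contradicts (a). ∎

For $F\in\mathrm{Ct}(2)$, let $N_j$ be the set of strings $s$ that have extensions $t_0,t_1$, with codes below $j$, such that $F(\hat t_0)\ne F(\hat t_1)$. The sets $N_j$ increase with $j$, are closed under prefixes, and are decidable in T uniformly in $F$. Strings in $N_j$ have length below $j$. By continuity, $F$ is constant on the functions extending $s$ exactly when $s\notin\bigcup_jN_j$.

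**Lemma 4.2.** There is a functional $\mathrm{Search}\in\mathrm{It}(\mathrm{MBR}_3)$ with the following property. Let $F\in\mathrm{Ct}(2)$ and $P\in\mathrm{Ct}(3)$, and let $R\subseteq\mathbb N$ be given by its characteristic function. Suppose $R$ has a least element $j$, and that for all $W\in\mathrm{Ct}(2)$,
$$\big(\forall f\ \ f|W(f)\notin N_j\big)\ \Longrightarrow\ P(W)>j.\tag{2}$$
Then $\mathrm{Search}(F,R,P)>j$.

The point is that $\mathrm{Search}$ also returns a value when $R$ is empty.

*Proof.* Call a number $b$ *large* if $R$ has an element below $b$. This is decidable in T. Our definitions will apply to all $F,R,P$. For the verification only, assume the hypotheses of the lemma, so that large means greater than $j$. For a string $s$, say that:

- $W\in\mathrm{Ct}(2)$ is *$s$-valid* if $f|W(f)\notin N_j$ for every $f$ extending $s$;
- $K\in\mathrm{Ct}(3)$ is *$s$-valid* if $K(W)$ is large for every $s$-valid $W$.

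Thus $P$ is $\langle\rangle$-valid. If $b$ is large, then $\lambda f.b$ is $s$-valid for every $s$. Also, $\lambda f.|s|$ is $s$-valid exactly when $s\notin N_j$.

Both steps below use Lemma 4.1, with $\Lambda$ the set of large numbers.

**Step 1: combining the children of a string.** For $K$ of type 3 and $Q$ of type $0\to3\to0$, define
$$\mathrm{Prod}(s,K,Q)=\mathrm{MBR}_2(Y_1,H_1,\langle\rangle),$$
where
$$Y_1(\alpha)=K\big(\lambda f.\,\alpha(f(|s|))(f)\big),\qquad H_1(u,q)=\lambda i.\lambda f.\,Q(|u|,q).$$

*Claim.* Suppose $K$ is $s$-valid, and $Q(i,K')$ is large whenever $K'$ is $(s*i)$-valid. Then $\mathrm{Prod}(s,K,Q)$ is large.

Let $\mathcal A$ consist of the sequences whose $i$th entry is $(s*i)$-valid for each $i$. If every $\alpha(i)$ is $(s*i)$-valid, then $\lambda f.\,\alpha(f(|s|))(f)$ is $s$-valid. This proves (a). The hypothesis of (b) says that $q$ is $(s*|u|)$-valid. Then $Q(|u|,q)$ is large, so every prefix of $u@H_1(u,q)$ lies in $\mathcal A$, and (a) applies. This proves the claim.

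**Step 2: descending along a branch.** We recurse over entries of type $0\times0\times3$, which has level 3. The first component is a tag. It marks the entry as either $\mathrm{move}(i,K)$ or $\mathrm{stop}(b)$, with $i$ or $b$ stored in the second component.

For a finite sequence $u$ of entries, let $s_u$ be the string of second components. Let $K_u$ be the third component of the last entry, with $K_{\langle\rangle}=P$. Define
$$H_2(u,q)=\lambda n.\ \mathrm{stop}\Big(\mathrm{Prod}\big(s_u,\,K_u,\,\lambda i\,K'.\,q(\mathrm{move}(i,K'))\big)\Big).$$

To define $Y_2(\alpha)$, let $\gamma$ be the sequence of second components of $\alpha$, and put
$$b_n=\begin{cases}b&\text{if }n>0\text{ and }\alpha(n-1)=\mathrm{stop}(b),\\ K_{\alpha|n}(\lambda f.n)&\text{otherwise.}\end{cases}$$
Let $\nu\le\infty$ be the least $n$ such that $b_n$ is large. If $\nu$ is finite, a search below $b_\nu$ finds $j=\min R$.

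If $0<\nu<\infty$ and $\gamma|(\nu-1)\in N_j$, let $t_0,t_1$ be the first pair witnessing this membership, and put $f_0=\hat t_0$ and $f_1=\hat t_1$. In all other cases put $f_0=f_1=\gamma$.

The functions $f_0,f_1$ are T-definable uniformly in the data. To compute their values at $l$, test whether $\nu\le l+1$. If so, the case distinction above is decidable. If not, both values are $\gamma(l)$ in every case. Now put
$$Y_2(\alpha)=\max\big(b_0,\ 1+\mu i\,[\,i\in R\text{ or }F(f_0)=F(f_1)\,]\big).$$
This minimization is total for all inputs, since $f_0=f_1$ when $R$ is empty. Define
$$\mathrm{Search}(F,R,P)=\mathrm{MBR}_{0\times0\times3}(Y_2,H_2,\langle\rangle).$$

Let $\mathcal A$ consist of the sequences $u$ of moves such that $K_{u'}$ is $s_{u'}$-valid for every prefix $u'$ of $u$, including $u$ itself. We show that $Y_2(\alpha)$ is large in each of two cases:

(i) all prefixes of $\alpha$ lie in $\mathcal A$;

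(ii) $\alpha$ extends $u*\mathrm{stop}(b)$, where $u\in\mathcal A$ and $b$ is large.

In case (i), $b_n$ is large for every $n>j$. In case (ii), $b_{|u|+1}$ is large. So $\nu$ is finite in both cases. If $\nu=0$, then $Y_2(\alpha)\ge b_0$ is large.

Otherwise let $n=\nu-1$. In both cases $\alpha|n\in\mathcal A$, so $K_{\alpha|n}$ is $(\gamma|n)$-valid. But $b_n=K_{\alpha|n}(\lambda f.n)$ is not large. Hence $\lambda f.n$ is not $(\gamma|n)$-valid, which means that $\gamma|n\in N_j$. Therefore $F(f_0)\ne F(f_1)$, and $Y_2(\alpha)\ge j+1$.

Case (i) is condition (a) of Lemma 4.1. Under the hypothesis of (b), Step 1 shows that $u@H_2(u,q)$ falls under case (ii). So (b) holds too, and $\mathrm{Search}(F,R,P)$ is large. ∎

### 4.2 Proof of Theorem B

By (F3), it suffices to treat an effective $\Psi\in\mathrm{Ct}(3)$. Let $\Psi'$ be a computable representative.

A *condition* is a finite set $X$ of pairs $(s,b)$, with $s$ a string and $b$ a number, in which comparable strings carry the same number. It determines a compact element $e_X\in D(2)$ that returns $b$ on arguments extending $s$, for each $(s,b)\in X$. Let $(X_m,a_m)_{m\in\mathbb N}$ be a computable enumeration of the pairs $(X,a)$ with $\Psi'(e_X)=a$.

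Given $F\in\mathrm{Ct}(2)$, call $m$ *correct* if, for each $(s,b)\in X_m$, the functional $F$ has constant value $b$ on the extensions of $s$.

Suppose $B$ is a set of strings such that every $f$ has a prefix in $B$, and $F$ is constant on the extensions of each $s\in B$. Then the pairs $(s,F(\hat s))$ with $s\in B$ determine a representative of $F$. Monotonicity and continuity of $\Psi'$ give two facts.

**(P1)** If $m$ is correct, then $a_m=\Psi(F)$. To see this, take the largest such $B$.

**(P2)** For every such $B$, some correct $m$ has all the strings of $X_m$ in $B$.

Say that $m$ is *refuted at stage $j$* if some $(s,b)\in X_m$ has $F(\hat s)\ne b$ or $s\in N_j$. This is decidable in T, and refutation persists as $j$ increases. The indices that are never refuted are exactly the correct ones.

Define a strictly increasing function $\ell$ as follows. Let $\ell(n)$ be the least $j$, greater than $\ell(n-1)$ if $n>0$, such that all $m\le n$ unrefuted at stage $j$ have the same value $a_m$. By (P1), every sufficiently large $j$ qualifies. So $\ell$ is definable from $F$ by recursion and total minimization. Let
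$$A_n=\{m\le n: m\text{ is unrefuted at stage }\ell(n)\}.$$

Call $n$ *critical* if every $m\le n$ is refuted at stage $\ell(n+1)$. Only finitely many $n$ are critical, because a correct index exists. If $n$ is not critical, then $A_n\cap A_{n+1}\ne\emptyset$. Moreover, $A_n$ contains a correct index for all large $n$. Hence:
$$\text{if no }n\ge p\text{ is critical, then }A_p\ne\emptyset\text{ and }\Psi(F)=a_m\text{ for all }m\in A_p.\tag{3}$$

It remains to decide whether the set
$$R_p=\{\ell(n+1):n\ge p,\ n\text{ critical}\}$$
is empty. Membership in $R_p$ is decidable because $\ell$ is strictly increasing.

For $W\in\mathrm{Ct}(2)$, let $m(W)$ be the least $m$ such that every $(s,b)\in X_m$ satisfies $F(\hat s)=b$ and $W(\hat s)\le|s|$. This minimization is total. Indeed, every sufficiently long prefix $s$ of any $f$ has $F$ constant on its extensions and satisfies $W(\hat s)\le|s|$, so (P2) applies. Put
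$$P(W)=\ell(m(W))+1.$$

We check (2). Suppose $j=\ell(n+1)$ is the least element of $R_p$, and $f|W(f)\notin N_j$ for all $f$. For each $(s,b)\in X_{m(W)}$, the string $\hat s|W(\hat s)$ is a prefix of $s$ outside $N_j$, so $s\notin N_j$. Thus $m(W)$ is unrefuted at stage $j$. Since $n$ is critical, $m(W)\ge n+1$, and so $P(W)>j$.

By Lemma 4.2, $R_p$ is empty exactly when it has no element below $\mathrm{Search}(F,R_p,P)$. A final total minimization finds the least $p$ with $R_p$ empty, and (3) gives $\Psi(F)$. Every step is uniform in $F$, so $\Psi\in\mathrm{It}(\mathrm{MBR}_3)$. ∎

## 5. The limits of modified bar recursion

We construct an effective functional all of whose representatives diverge on a certain partial input. We then show that bar recursive definitions give representatives that converge on this input.

### 5.1 The test functionals

Let $k\in\{1,2\}$. Let $V(z,m)$ be a T-decidable predicate of $z\in\mathrm{Ct}(k)$ and $m\in\mathbb N$ such that $V(z,m+1)$ implies $V(z,m)$. A *solution* is a $z$ such that $V(z,m)$ holds for all $m$. **Assume that a solution exists.** We also write $V$ for the interpretation in $D$ of a term deciding this predicate.

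Let $\mathbf 0$ be the zero function, taken to be strict when regarded as an element of $D(1)$. Let $\mathbf 0_m\in D(1)$ be its restriction to arguments below $m$. Let $h_{m,j}$ have value $j$ at $m$ and $0$ elsewhere.

For $r$ of type $1$ and $x$ of type $k\to1\to0$, put $\Psi_V(r,x)=1$ if $r$ has a first nonzero value, at position $j$ say, and
$$x(\xi_c,h_{m,j})\ne x(\xi_c,\mathbf 0)\quad\text{for all }c,m\le j\text{ such that }V(\xi_c,m).\tag{4}$$
Otherwise put $\Psi_V(r,x)=0$. The type of $\Psi_V$ has level $k+2$.

**Lemma 5.1.** $\Psi_V$ is an effective continuous functional.

*Proof.* Call $(c,m)$ a *cutoff* for $x\in D(k\to1\to0)$ if $V(\xi_c,m)$ holds and $x(c,\mathbf 0_m)\ne\bot$. This is a computably enumerable open condition on $x$.

Every total $x$ has a cutoff. Let $z$ represent a solution. By continuity, $x(c_0,\mathbf 0_m)\ne\bot$ for some $m$ and some compact $c_0\sqsubseteq z$. Again by continuity, $V(c,m)$ evaluates to true for some compact $c$ with $c_0\sqsubseteq c\sqsubseteq z$. Then $(c,m)$ is a cutoff.

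If $(c,m)$ is a cutoff and $j\ge\max(c,m)$, then (4) fails, since both $h_{m,j}$ and $\mathbf 0$ extend $\mathbf 0_m$. So we search for a cutoff and inspect $r$ below $\max(c,m)$. If we find a first nonzero value, we evaluate (4); otherwise we return $0$. Any two cutoffs for which this procedure terminates give the same answer. It therefore defines a computable total element of $D$ representing $\Psi_V$. ∎

Let $x_\bot\in D(k\to1\to0)$ be the following program with inputs $z,h$:

> For $m=0,1,2,\dots$: if $V(z,m)$ is false, return $0$. Otherwise evaluate $h(m)$, discard its value, and continue.

It is computable and lies below the constant $0$ functional.

**Lemma 5.2.** Every representative $\Psi'$ of $\Psi_V$ satisfies $\Psi'(\mathbf 0,x_\bot)=\bot$.

*Proof.* Let $x_{<j}$ be the same program as $x_\bot$, except that it diverges on meeting a value $h(m)\ge j$. Then $x_\bot=\bigsqcup_jx_{<j}$. Let $x_j$ be the following total program:

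> For $m=0,\dots,j$: if $V(z,m)$ is false, return $0$. Otherwise, if $h(m)=j$, return $1$. After the loop, return $0$.

Then $x_{<j}\sqsubseteq x_j$.

Suppose $\Psi'(\mathbf 0,x_\bot)$ is defined. By monotonicity its value is $\Psi_V(\mathbf 0,\lambda zh.0)=0$. By continuity, $\Psi'(\mathbf 0_j,x_{<j})=0$ for some $j\ge1$. Hence $\Psi_V(h_{j,1},x_j)=0$.

However, if $m\le j$ and $V(\xi_c,m)$ holds, then $x_j(\xi_c,h_{m,j})=1$ and $x_j(\xi_c,\mathbf 0)=0$. So (4) holds and $\Psi_V(h_{j,1},x_j)=1$, a contradiction. ∎

### 5.2 Totality relative to a model

Let $\mathsf S$ be ZFC without the power set axiom, formulated with collection and with the scheme of dependent choices. The hereditarily countable sets satisfy $\mathsf S$. Fix an $\omega$-model $M$ of $\mathsf S$, that is, a model whose natural numbers are standard. Its ordinals need not be well-founded.

Also fix a finite set $\mathcal C$ of computable elements of $D$, each lying below a total element. *Infinite terms* are built from the constants of T and constants for the members of $\mathcal C$ by two rules:

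- application;
- sequence formation: terms $t_0,t_1,\dots$ of type $\sigma$ give a term $\langle t_n\rangle_n$ of type $0\to\sigma$.

A term is coded as a labelled well-founded tree on $\mathbb N$. It has a denotation $[\![t]\!]$ in $D$, where a sequence term sends $n$ to $[\![t_n]\!]$ and $\bot$ to $\bot$. Put
$$D_M(\sigma)=\{[\![t]\!]:t\in M\text{ is a term of type }\sigma\}.$$
Here "term" requires *actual* well-foundedness. The model $M$ may regard further trees as terms.

The family $D_M$ is closed under application. Induction on terms gives two more facts.

**(M1)** Every element of $D_M$ lies below a total element. Indeed, replacing each constant by a total element above it gives a total denotation.

**(M2)** For a term $t\in M$, the denotation computed in $M$, as a set of compact elements, is the true one. This holds because application and sequence formation are arithmetical operations on such sets.

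Define *good* elements by induction on types. An element $f\in D_M(\sigma_1\to\dots\to\sigma_r\to0)$ is good if $f(x_1,\dots,x_r)\ne\bot$ for all good $x_1,\dots,x_r$.

The constants of T are good; for the recursors, use induction on the numerical argument. Application preserves goodness. A sequence term in $M$ whose components have good denotations has a good denotation.

At low types, goodness has a simple description. An element of $D_M(0)$ or $D_M(1)$ is good exactly when it is total. Every strict total function of type 1 in $M$ is denoted by a sequence of numerals. By (M2), every good element of type 1 lies above such a function. Hence:

**(M3)** An element of $D_M(2)$ is good exactly when it is defined on every strict total function in $M$.

**Lemma 5.3.** Each of the following is good whenever it belongs to $\mathcal C$.

(a) The sequential search $g=\lambda\vec x.\,\mu n\,[f(\vec x,n)=0]$, provided $f$ is good and both $f$ and $g$ are total.

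(b) The canonical representative of $\mathrm{BR}_n$, for any $n$.

(c) The canonical representative of $\mathrm{MBR}_n$, provided $n\le2$ or $M$ is transitive.

*Proof.* (a) Let $\vec x$ be good, and choose total $\vec x^{\,+}\sqsupseteq\vec x$ by (M1). Each $f(\vec x,n)$ is defined, so it equals $f(\vec x^{\,+},n)$. The search terminates at $\vec x^{\,+}$, and therefore also at $\vec x$.

(b) Let $Y,L,G,u$ be good, and write $\beta(u)=\mathrm{BR}_n(Y,L,G,u)$. Suppose $\beta(u)=\bot$. Since $Y(\hat u)$ and $L(u)$ are defined, we have $Y(\hat u)\ge|u|$ and $G(u,\lambda a.\beta(u*a))=\bot$. The element $\lambda a.\beta(u*a)$ lies in $D_M$ but cannot be good. So $\beta(u*a)=\bot$ for some good $a$.

Repeating this gives sequences $u_0=u$ and $u_{l+1}=u_l*a_l$, with each $a_l$ good and $Y(\hat u_l)\ge|u_l|$ for all $l$. By (M1), we may replace $Y$, $u$ and the $a_l$ by total elements above them. The inequalities persist, which contradicts (F4). This argument does not need the sequence $(a_l)$ to lie in $M$.

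(c) First, there is a formula $\theta(t)$ such that, for every actual term $t\in M$ of type $n$,
$$[\![t]\!]\text{ is good}\iff M\models\theta(t).$$
For $n\le2$, this follows from (M2) and the descriptions of goodness above. If $M$ is transitive, it is correct about well-foundedness. Then each $D_M(\sigma)$ is definable in $M$, and so is goodness at each fixed type, by induction on types.

Let $Y,H,u$ be good, and write $\beta(u)=\mathrm{MBR}_n(Y,H,u)$. Suppose $\beta(u)=\bot$. As in (b), whenever $u'$ is good and $\beta(u')=\bot$, some good $a$ has $\beta(u'*a)=\bot$. This time we need an infinite sequence of such choices inside $M$.

Work in $M$. Given terms $t_0,\dots,t_{l-1}$ of type $n$, put $u_l=u*[\![t_0]\!]*\dots*[\![t_{l-1}]\!]$. Call a term $t$ of type $n$ a *candidate* if $\theta(t)$ holds and $\beta(u_l*[\![t]\!])=\bot$. By dependent choices, $M$ contains a sequence $(t_l)$ in which $t_l$ is a candidate of least ordinal rank, whenever a candidate exists.

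Now argue outside $M$. We show by induction that each $t_l$ is an actual term, that $[\![t_l]\!]$ is good, and that $\beta(u_{l+1})=\bot$. Assume this for all indices below $l$. Then $u_l$ is good and $\beta(u_l)=\bot$, so some actual term $t\in M$ is a candidate.

Since $M$ is an $\omega$-model, induction on $t$ shows that its rank in $M$ lies in the well-founded part of the ordinals of $M$. The rank of $t_l$ is no larger. An infinite branch through $t_l$ would give an infinite descending sequence below that rank. Thus $t_l$ is actually well-founded, and the other two assertions follow from the choice of $\theta$ and (M2).

Prefix $(t_l)$ by terms for the entries of $u$. The result is an actual sequence term in $M$, and its denotation $\alpha$ is good. So $Y(\alpha)\ne\bot$. By continuity, $Y$ is already defined on the restriction of $\alpha$ to its first $|u_l|$ entries, for some $l$. Every sequence $u_l@\alpha'$ lies above this restriction. Hence $\beta(u_l)\ne\bot$, a contradiction. ∎

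**Proposition 5.4.** Let $V$ be as in Section 5.1, and let $M$ be an $\omega$-model of $\mathsf S$. Suppose there is a T-definable map $\pi:k\to1$ such that $\pi(z)\notin M$ for every solution $z$. Suppose also that each member of $\mathcal B$ has a computable representative that is good for every choice of $\mathcal C$ containing it. Then $\Psi_V\notin\mathrm{Kl}(\mathcal B)$.

*Proof.* Suppose otherwise. By Theorem A, $\Psi_V$ has a finite derivation from members of $\mathcal B$, Spector's bar recursors and constants of T, using application and total minimization. Interpret this derivation in $D$, using the given and canonical representatives and sequential search. Every step yields a computable total element, and the last is a representative $\Psi'$ of $\Psi_V$.

Let $\mathcal C$ consist of these finitely many elements together with $x_\bot$. By Lemma 5.3(a,b) and induction on the derivation, $\Psi'$ is good.

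We check that $x_\bot$ is good. Let $z,h$ be good. Then every $V(z,m)$ and every $h(m)$ is defined. So if $x_\bot(z,h)=\bot$, every $V(z,m)$ is true. By (M1), some total $z^+\sqsupseteq z$ then represents a solution. But $\pi(z)$ is good, so it is total and represents a function in $M$. By (F1), $\pi(z^+)$ represents the same function, contrary to hypothesis.

Since $\mathbf 0$ is also good, $\Psi'(\mathbf 0,x_\bot)\ne\bot$. This contradicts Lemma 5.2. ∎

### 5.3 Proof of Theorem C

**Part 1.** By (F3), assume that $\Phi$ has pure type 3. Let $\Phi'$ be a computable representative. Extend $\mathsf S$ by the sentence saying that $\Phi'$ is defined on every element of $D(2)$ that is defined on all strict total functions. This sentence holds in the hereditarily countable sets. So the codes of countable $\omega$-models of the extended theory form a nonempty $\Sigma^1_1$ set.

Gandy's basis theorem states that every nonempty $\Sigma^1_1$ set of reals has a member in which Kleene's $\mathcal O$ is not hyperarithmetical [19, Chapter III]. Let $M$ be a model with such a code. Every set of numbers in $M$ is arithmetical in the code, so $M$ contains no $\Pi^1_1$-complete set.

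Take a uniformly primitive recursive sequence of trees $\mathcal T_e$ for which $\{e:\mathcal T_e\text{ has no path}\}$ is $\Pi^1_1$-complete. The set $\{e:\mathcal T_e\text{ has no path in }M\}$ contains this set and belongs to $M$. It is therefore strictly larger. So some $\mathcal T_e$ has a path but no path in $M$.

Take $k=1$, let $V(z,m)$ mean $z|m\in\mathcal T_e$, and let $\pi$ be the identity. The representative $\Phi'$ is good by (M2), (M3) and the added sentence. The canonical representative of $\mathrm{MBR}_2$ is good by Lemma 5.3(c). By Lemma 5.1 and Proposition 5.4, $\Psi_V$ is an effective functional of level 3 outside $\mathrm{Kl}(\Phi,\mathrm{MBR}_2)$.

**Part 2.** Let $\mathcal W$ be the set of $\gamma\in\mathbb N^{\mathbb N}$ that code a well-founded model of $\mathsf S$. This set is $\Pi^1_1$, and it is nonempty by the Löwenheim–Skolem theorem.

Let $M$ be a transitive model of $\mathsf S$ of least ordinal height. Then $M\cap\mathcal W=\emptyset$. Otherwise $M$ would contain the transitive collapse of a coded model, and that model would have smaller height.

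We express membership in $\mathcal W$ using type 2 witnesses, following Kreisel [11]. Choose a primitive recursive predicate $\rho$ such that
$$\gamma\in\mathcal W\iff\forall f\,\exists n\ \rho(\gamma|n,f|n).$$
By (F3), there is a T-definable surjection $z\mapsto(\gamma_z,w_z)$ from $\mathrm{Ct}(2)$ onto $\mathrm{Ct}(1)\times\mathrm{Ct}(2)$. Let $V(z,m)$ say that
$$\rho\big(\gamma_z|w_z(\hat s),\ \hat s|w_z(\hat s)\big)\quad\text{for every string }s\text{ with code below }m.$$

If $\gamma\in\mathcal W$, then $w(f)=\mu n\,\rho(\gamma|n,f|n)$ is continuous, and the pair $(\gamma,w)$ gives a solution. Conversely, let $z$ be a solution. The functions $\hat s$ are dense and $w_z$ is continuous, so $\rho(\gamma_z|w_z(f),f|w_z(f))$ holds for every $f$. Thus $\gamma_z\in\mathcal W$, and so $\gamma_z\notin M$.

Take $k=2$ and $\pi(z)=\gamma_z$. Since $M$ is transitive, Lemma 5.3(c) applies to every $\mathrm{MBR}_n$. By Lemma 5.1 and Proposition 5.4, $\Psi_V$ is an effective functional of level 4 outside $\mathrm{Kl}(\{\mathrm{MBR}_n:n\in\mathbb N\})$. ∎

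## 6. Two remaining questions

We have not determined whether the classes $\mathrm{It}(\mathrm{BR}_k)$ form a strict hierarchy. By Theorem A, they all agree at level 3.

It also remains to find a natural family of total functionals that generates all effective functionals of level 4. The proof of Theorem C(2) shows that the members of such a family cannot all have representatives that are good relative to a transitive model of least height.
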